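\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{A Sharp Picard--Lindel\"of Theorem for Differential Equations with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Kalauch, Picard, Siegmund, Trostorff and Waurick solve differential equations with memory whose right-hand side is a strict contraction for all large exponential weights $\rho$. We allow an additive defect $\epsilon(\rho)$ in the contraction estimate and determine exactly which defects preserve well-posedness. For H\"older continuous right-hand sides the condition is $\int^\infty\rho^{-2}\log(1/\epsilon(\rho))\,d\rho=\infty$. For an arbitrary modulus of continuity it is the divergence of an explicit series. As applications we obtain an Osgood criterion for convolution equations with an arbitrary non-negative kernel, and a necessary and sufficient condition for the explosion of a supercritical Bellman--Harris process with arbitrary offspring and lifetime distributions.
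\end{abstract}

{\noindent\footnotesize\textbf{Mathematics subject classification:} 34K05, 34K30, 34K40, 34A12, 45D05, 60J80}

\tableofcontents

\section{Introduction}

Delay equations, integro-differential equations and equations of neutral type can all be brought into the form
\begin{equation}\label{eq:ode}
 \partial_0u=F(u)+f,
\end{equation}
where $\partial_0$ is the time derivative and $F$ acts on functions defined on the whole real line. Kalauch, Picard, Siegmund, Trostorff and Waurick \cite{KPSTW} treat \eqref{eq:ode} in the space $H_{\rho,0}$ of functions that are square-integrable with respect to $e^{-2\rho t}dt$. In the notation of Section~\ref{sec:time}, their main result is the following.

\begin{thm}[{\cite[Theorems 3.2, 4.5 and 4.6]{KPSTW}}]\label{thm:old}
Let $\rho_0>0$ and $s\in(0,1)$. Suppose that $F$, given on test functions, extends for every $\rho>\rho_0$ to a mapping from $H_{\rho,0}$ to $H_{\rho,-1}$ with
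\begin{equation}\label{eq:old}
 \abs{F(u)-F(w)}_{\rho,-1}\le s\abs{u-w}_{\rho,0}.
\end{equation}
Then $\partial_0u=F(u)$ has a unique solution in $H_{\rho,0}$, this solution does not depend on $\rho$, and $\partial_0^{-1}F$ is causal.
\end{thm}

The theorem has been carried over to Banach spaces \cite{PTW}, and the method has been adapted to state-dependent delay \cite{FW,AW}; see also \cite{STW}. These versions all rest on a global or local Lipschitz estimate. Such an estimate excludes
\begin{itemize}
\item ordinary and fractional differential equations under Osgood-type conditions,
\item H\"older continuous dependence on the past when the delays accumulate at zero,
\item neutral equations in which the instantaneous term has Lipschitz constant $1$.
\end{itemize}

A simple case shows what can replace \eqref{eq:old}. The log-Lipschitz modulus satisfies
\begin{equation}\label{eq:loglip}
 r\bigl(1+\log^+(1/r)\bigr)\le\mu r+e^{-\mu}\qquad(r>0,\ \mu\ge1),
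\end{equation}
and the weight $\rho$ absorbs the Lipschitz constant $\mu=\rho/2$. What remains is an additive error, which acts only after $u$ and $w$ have separated. We therefore assume
\begin{equation}\label{eq:new}
 \abs{F(u)-F(w)}_{\rho,-1}\le s\abs{u-w}_{\rho,0}+\epsilon(\rho)e^{-\rho a}
 \qquad\text{whenever $u=w$ on $\R_{<a}$},
\end{equation}
and ask how fast the \emph{defect} $\epsilon(\rho)$ has to decay. For initial value problems with a H\"older continuous right-hand side the answer reads as follows.

\begin{thm}\label{thm:intro}
Let $\nu>0$, $s\in(0,1)$ and let $\epsilon:[\nu,\infty)\to[0,\infty)$ be non-increasing. Consider mappings $F:H_{\nu,0}\to H_{\nu,-1}$ which satisfy \eqref{eq:new} for all $\rho\ge\nu$ and $a\in\R$, which have a modulus of continuity of the form $C(r+r^\beta)$ with $\beta\in(0,1]$, and for which the restriction of $F(u)$ to $\R_{<0}$ does not depend on $u$. If
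\begin{equation}\label{eq:logint}
 \int_\nu^\infty\frac{\log^+(1/\epsilon(\rho))}{\rho^2}\,d\rho=\infty,
\end{equation}
then for every such $F$ and every $f\in H_{\nu,-1}$ equation \eqref{eq:ode} has a unique solution. It is the limit of the Picard iterates and depends causally and uniformly continuously on $f$. If the integral is finite, then uniqueness fails for some such $F$, which can even be chosen Lipschitz continuous.
\end{thm}

Thus the defect $\exp(-\rho/(\log\rho)^\gamma)$ is harmless if and only if $\gamma\le1$. Our general result, Theorem~\ref{thm:main}, allows any modulus of continuity and allows $s$ to tend to $1$ as $\rho\to\infty$. It contains Theorem~\ref{thm:old} as the case $\epsilon=0$. For fixed $s$, as in Theorem~\ref{thm:old}, its condition is optimal for every modulus and every defect (Theorem~\ref{thm:sharp}).

The condition is also sharp for individual equations. The uniqueness problem for $v=k*g(v)$ generalizes that of Osgood \cite{Osgood}. It was solved for Abel kernels by Gripenberg \cite{Grip} and Mydlarczyk \cite{Myd91}. Further results hold for log-convex or log-concave kernels \cite{Myd96} and, when $g$ is a power, for all locally integrable kernels \cite{Myd01}. Theorem~\ref{thm:conv} gives a criterion for arbitrary measures $k$ and concave $g$. (Concavity is not required in all of the cited papers.)

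The same equation governs the explosion of Bellman--Harris processes. Criteria are known for lifetime distributions of polynomial type at the origin (see Vatutin \cite{Vat}), for a critical atom at the origin under a moment condition (Bramson \cite{Bram}), and for offspring distributions with sufficiently heavy, so-called plump, tails (Amini, Devroye, Griffiths and Olver \cite{ADGO}, who also show that their criterion does not extend further). Related models are treated in \cite{Kom,AKMS}. Corollary~\ref{cor:BH} needs none of these restrictions, and we know of no earlier criterion of this generality.

Several ideas used below are classical. Exponential weights in this context go back to Morgenstern \cite{Morg}. Trading a Lipschitz constant against an additive error and advancing in short time steps is the idea of Yudovich's uniqueness proof \cite{Yud}. The convergence of successive approximations under Osgood's condition is due to Wintner \cite{Win}; see \cite{DD} for a recent version. The integral \eqref{eq:logint} is familiar from the Denjoy--Carleman theorem, and doubly exponential sequences of levels occur in \cite{Bram,ADGO}.

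We proceed as follows. Section~\ref{sec:time} recalls the setting. Section~\ref{sec:sol} contains the solution theory and the proof of its optimality, and Section~\ref{sec:caus} deals with causality and the choice of the weight. Section~\ref{sec:app} is devoted to the applications.

Throughout, $H\ne\{0\}$ is a real or complex Hilbert space.

\section{The Time Derivative}\label{sec:time}

For $\rho>0$ and measurable $u:\R\to H$ we put
\[
 \abs{u}_{\rho,0}:=\Bigl(\int_\R\abs{u(t)}_H^2e^{-2\rho t}\,dt\Bigr)^{1/2}\in[0,\infty],
\]
and $H_{\rho,0}$ is the Hilbert space on which this is finite. The space $H_{\rho,-1}$ consists of the distributional derivatives of elements of $H_{\rho,0}$. It is normed so that the derivative $\partial_{0,\rho}:H_{\rho,0}\to H_{\rho,-1}$ is unitary. On $H_{\rho,0}$ the inverse $\partial_{0,\rho}^{-1}$ is integration from $-\infty$ and has norm $1/\rho$; see \cite[Section 2]{KPSTW}.

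We fix a base weight $\nu>0$. For $\phi\in H_{\nu,-1}$ and $\rho\ge\nu$ we write $\abs{\phi}_{\rho,-1}:=\abs{\partial_{0,\nu}^{-1}\phi}_{\rho,0}\in[0,\infty]$. Multiplication by the characteristic functions of $\R_{<a}$ and $\R_{>a}$ is denoted by $\chi_{<a}$ and $\chi_{>a}$. For $\rho\ge\nu$ a comparison of the weights gives
\begin{equation}\label{eq:weights}
 \abs{\chi_{>a}v}_{\rho,0}\le e^{-(\rho-\nu)a}\abs{\chi_{>a}v}_{\nu,0},\qquad
 \abs{\chi_{<a}v}_{\nu,0}\le e^{(\rho-\nu)a}\abs{\chi_{<a}v}_{\rho,0}.
\end{equation}
Hence $\Abs{v}_{\rho,a}:=e^{(\rho-\nu)a}\abs{\chi_{>a}v}_{\rho,0}$ defines a seminorm on $H_{\nu,0}$, and for $h\ge0$
\begin{equation}\label{eq:window}
 \Abs{v}_{\rho,a}\le\abs{v}_{\nu,0},\qquad
 \abs{\chi_{<a+h}v}_{\nu,0}\le\abs{\chi_{<a}v}_{\nu,0}+e^{\rho h}\Abs{v}_{\rho,a}.
\end{equation}

\section{Solution Theory}\label{sec:sol}

Let $F:H_{\nu,0}\to H_{\nu,-1}$. We always write $G:=\partial_{0,\nu}^{-1}F$, so that \eqref{eq:ode} is the fixed point problem $u=G(u)+\partial_{0,\nu}^{-1}f$ in $H_{\nu,0}$.

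\subsection{Contractions with a Defect}

\begin{defn}
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$ for small $r$. A triple $(\rho,s,\epsilon)\in[\nu,\infty)\times[0,1)\times[0,\infty)$ is \emph{admissible} for $F$ if
\[
 \abs{G(u)-G(w)}_{\rho,0}\le s\abs{u-w}_{\rho,0}+\epsilon e^{-\rho a}
\]
for all $a\in\R$ and all $u,w\in H_{\nu,0}$ with $u=w$ on $\R_{<a}$.
\end{defn}

We assume that there are a modulus $\omega$ and numbers $s_0\in[0,1)$, $\epsilon_0\ge0$ such that, for all $u,w\in H_{\nu,0}$,
\begin{enumerate}[({A}1)]
\item $\abs{G(u)-G(w)}_{\nu,0}\le\omega(\abs{u-w}_{\nu,0})$,
\item $(\rho,s_0,\epsilon_0)$ is admissible for every $\rho\ge\nu$,
\item $\abs{\chi_{<0}(G(u)-G(w))}_{\nu,0}\le s_0\abs{\chi_{<0}(u-w)}_{\nu,0}$.
\end{enumerate}
Condition (A3) concerns only negative times. For initial value problems its left-hand side is zero.

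\begin{thm}[Picard--Lindel\"of with defect]\label{thm:main}
Assume \textup{(A1)--(A3)}. Suppose that there are admissible triples $(\rho_n,s_n,\epsilon_n)$, $n\ge1$, and a null sequence $(p_n)$ in $(0,1)$ with
\begin{equation}\label{eq:Q}
 \max\{\epsilon_n,\omega(p_{n+1})\}\le(1-s_n)p_n^2
 \qquad\text{and}\qquad
 \sum_n\frac{\log(1/p_n)}{\rho_n}=\infty.
\end{equation}
Then for every $f\in H_{\nu,-1}$ equation \eqref{eq:ode} has exactly one solution $S(f)\in H_{\nu,0}$. The iterates $u_{j+1}:=G(u_j)+\partial_{0,\nu}^{-1}f$ converge to $S(f)$ in $H_{\nu,0}$ for every $u_0\in H_{\nu,0}$, and $S:H_{\nu,-1}\to H_{\nu,0}$ is uniformly continuous.
\end{thm}

All assertions will follow from one estimate for diameters.

\begin{lem}\label{lem:diam}
Under the assumptions of Theorem~\ref{thm:main}, for every $\eta>0$ there is $\delta>0$ with the following property. Let $A_0\supseteq A_1\supseteq\cdots$ be non-empty bounded subsets of $H_{\nu,0}$. Suppose that for all $j$ and all $u',w'\in A_{j+1}$ there are $u,w\in A_j$ with
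\[
 \abs{u'-w'-(G(u)-G(w))}_{\nu,0}\le\delta.
\]
Then $\lim_j\diam A_j\le\eta$.
\end{lem}

\begin{proof}
Let $(\rho,s,\epsilon)$ be admissible, $a\in\R$ and $u,w\in H_{\nu,0}$. Put $\tilde w:=\chi_{<a}u+\chi_{>a}w$. We apply admissibility to the pair $u,\tilde w$, and (A1) together with \eqref{eq:window} to the pair $\tilde w,w$. This gives
\begin{equation}\label{eq:split}
 \Abs{G(u)-G(w)}_{\rho,a}\le s\Abs{u-w}_{\rho,a}+\epsilon e^{-\nu a}+\omega\bigl(\abs{\chi_{<a}(u-w)}_{\nu,0}\bigr).
\end{equation}
The monotone limits
\[
 y(a):=\lim_j\sup_{u,w\in A_j}\abs{\chi_{<a}(u-w)}_{\nu,0},\qquad
 z_\rho(a):=\lim_j\sup_{u,w\in A_j}\Abs{u-w}_{\rho,a}
\]
are finite, and $y$ is non-decreasing. By (A3), \eqref{eq:split} and \eqref{eq:window},
\begin{equation}\label{eq:yz}
 y(0)\le\frac{\delta}{1-s_0},\qquad
 z_\rho(a)\le\frac{\omega(y(a))+\epsilon e^{-\nu a}+\delta}{1-s},\qquad
 y(a+h)\le y(a)+e^{\rho h}z_\rho(a).
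\end{equation}

After discarding finitely many terms we have $p_n\le1/16$ and $p_{n+1}\le\omega(p_{n+1})\le p_n^2$. Put $h_n:=\log(1/p_n)/(2\rho_n)$. If $a\ge0$, $y(a)\le p_{n+1}$ and $\delta\le(1-s_n)p_n^2$, then $z_{\rho_n}(a)\le3p_n^2$ by \eqref{eq:Q}. Consequently
\begin{equation}\label{eq:step}
 y(a+h_n)\le p_n^2+3p_n^{3/2}\le p_n.
\end{equation}

Let $T>0$ and $m\in\N$. As $\sum h_n=\infty$, there is $M\ge m$ with $h_m+\dots+h_M\ge T$. Suppose that $\delta\le(1-s_0)p_{M+1}$ and $\delta\le(1-s_n)p_n^2$ for $m\le n\le M$. Then $y(0)\le p_{M+1}$, and \eqref{eq:step} for $n=M,M-1,\dots,m$ yields $y(T)\le p_m$. Using \eqref{eq:yz} for the triple $(\nu,s_0,\epsilon_0)$, we conclude that
\[
 \lim_j\diam A_j\le y(T)+z_\nu(T)\le p_m+\frac{\omega(p_m)+\epsilon_0e^{-\nu T}+\delta}{1-s_0}.
\]
This is at most $\eta$ if we first choose $T$ and $m$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
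Let $C:=\abs{G(0)+\partial_{0,\nu}^{-1}f}_{\nu,0}$. By (A3) and \eqref{eq:split} with $w=0$,
\begin{align*}
 \abs{\chi_{<0}u_{j+1}}_{\nu,0}&\le s_0\abs{\chi_{<0}u_j}_{\nu,0}+C,\\
 \abs{\chi_{>0}u_{j+1}}_{\nu,0}&\le s_0\abs{\chi_{>0}u_j}_{\nu,0}+\epsilon_0+\omega(\abs{\chi_{<0}u_j}_{\nu,0})+C.
\end{align*}
Hence $(u_j)$ is bounded. The sets $A_j:=\{u_i;\,i\ge j\}$ satisfy the hypothesis of Lemma~\ref{lem:diam} for every $\delta>0$, so $(u_j)$ is a Cauchy sequence. Its limit solves \eqref{eq:ode}, since $G$ is continuous.

If $u$ and $w$ are solutions for $f$ and $\tilde f$ with $\abs{f-\tilde f}_{\nu,-1}\le\delta$, then the lemma applies to $A_j:=\{u,w\}$ and gives $\abs{u-w}_{\nu,0}\le\eta$. This proves uniqueness and uniform continuity.
\end{proof}

\begin{rem}~
\begin{enumerate}[(a)]
\item Let $F$ be as in Theorem~\ref{thm:old} and $\nu>\rho_0$. Then $(\rho,s,0)$ is admissible for all $\rho\ge\nu$. To see this, let $u=w$ on $\R_{<a}$, approximate $w$ by test functions in $H_{\nu,0}$ and $u-w$ by test functions in $H_{\nu,0}\cap H_{\rho,0}$, and use Fatou's lemma. Further, (A1) holds with $\omega(r)=r$, and (A3) follows from the causality of $G$. Finally, \eqref{eq:Q} holds for the triples $(\nu,s,0)$ and $p_{n+1}=(1-s)p_n^2$. So Theorem~\ref{thm:main} applies.
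\item The solution also depends continuously on $F$. If $\partial_{0,\nu}w=\tilde F(w)+f$ for an arbitrary mapping $\tilde F$, then $w=S(f+\tilde F(w)-F(w))$.
\item The proof uses only completeness, \eqref{eq:weights} and the triangle inequality. It therefore applies to mappings $G$ in exponentially weighted $L^p$-spaces with values in any Banach space, $1\le p\le\infty$.
\end{enumerate}
\end{rem}

\subsection{The Exact Threshold}

To make \eqref{eq:Q} explicit, we attach a sequence of levels to the modulus.

\begin{defn}
Let $\omega$ be a modulus. Choose $r_0\in(0,1)$ such that $\omega$ is strictly increasing and $\omega(r)\ge r$ on $[0,r_0]$. The sequence defined by
\[
 \omega(r_{n+1})=r_n^2
\]
is called a \emph{ladder} for $\omega$. It satisfies $0<r_{n+1}\le r_n^2$, and we put $I_n:=(r_{n+1},r_n]$. For a non-increasing function $R:(0,1)\to(0,\infty]$ we set
\[
 \theta(r):=\frac{\log(1/r)}{R(r)},\qquad\theta_n:=\sup_{r\in I_n}\theta(r).
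\]
\end{defn}

\begin{lem}\label{lem:ladder}~
\begin{enumerate}[(a)]
\item If $\sum\theta_n=\infty$, then $R$ is finite everywhere, and for every $M\in\N$ there is a null sequence $(q_j)$ in $(0,1)$ with $\omega(q_{j+1}^{1/3})\le q_j^M$ and $\sum\theta(q_j)=\infty$.
\item If $\omega(r)=O(r^\beta)$ as $r\to0$ for some $\beta>0$, then $\sum\theta_n$, $\sum\theta(r_n)$ and $\int_0^{r_0}dr/(rR(r))$ are either all finite or all infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $R(r)=\infty$ for some $r$, then $\theta_n=0$ for large $n$. Choose $q_n'\in I_n$ with $\theta(q_n')\ge\theta_n/2$, and $m\ge4$ with $2^{m-3}\ge M$. Then $(q'_{n+m})^{1/3}\le r_{n+m-2}$ and
\[
 \omega(r_{n+m-2})=r_{n+m-3}^2\le r_{n+1}^{2^{m-3}}\le(q_n')^M.
\]
For $(q_j)$ take the subsequence along a residue class modulo $m$ on which $\sum\theta(q_n')$ diverges.

(b) The numbers $x_n:=\log(1/r_n)$ satisfy $2x_n\le x_{n+1}\le Cx_n$ for some $C$. Let $J_n$ be the integral over $I_n$. Both $J_n$ and $\theta_n$ are at most $x_{n+1}/R(r_n)\le C\theta(r_n)$. On the other hand, $\theta(r_n)\le\theta_n$ and $\theta(r_n)\le2(x_n-x_{n-1})/R(r_n)\le2J_{n-1}$.
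\end{proof}

\begin{thm}\label{thm:sharp}
Let $s\in(0,1)$, let $\omega$ be a modulus with $\omega(r)\ge4r$ for small $r$, and let $\epsilon:[\nu,\infty)\to[0,\infty)$ be non-increasing. Let $\mathcal F$ be the class of all $F$ which satisfy \textup{(A1)} and \textup{(A3)} with $s_0=s$, and for which $(\rho,s,\epsilon(\rho))$ is admissible for every $\rho\ge\nu$. Fix a ladder for $\omega$ and put $R(r):=\inf\{\rho\ge\nu;\,\epsilon(\rho)\le r\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sum_n\theta_n=\infty$.
\item Every $F\in\mathcal F$ satisfies the assumptions of Theorem~\ref{thm:main}.
\item For every $F\in\mathcal F$ the equation $\partial_{0,\nu}u=F(u)$ has at most one solution in $H_{\nu,0}$.
\end{enumerate}
If $\omega(r)=O(r^\beta)$ as $r\to0$ for some $\beta>0$, then they are also equivalent to \eqref{eq:logint}.
\end{thm}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:ladder}(b), because by Tonelli's theorem
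\begin{equation}\label{eq:tonelli}
 \int_0^1\frac{dr}{rR(r)}=\int_0^1\int_{R(r)}^\infty\frac{d\rho}{\rho^2}\,\frac{dr}{r}
 =\int_\nu^\infty\frac{\log^+(1/\epsilon(\rho))}{\rho^2}\,d\rho.
\end{equation}

Assume (i). Condition (A2) holds with $\epsilon_0=\epsilon(\nu)$. Take $(q_j)$ from Lemma~\ref{lem:ladder}(a) with $M=1$, and put $\rho_j:=2R(q_j)$ and $p_j:=q_j^{1/3}$. Then $\epsilon(\rho_j)$ and $\omega(p_{j+1})$ are at most $p_j^3$, which is at most $(1-s)p_j^2$ for large $j$. This gives \eqref{eq:Q} and hence (ii). Theorem~\ref{thm:main} shows that (ii) implies (iii).

Now suppose that $\sum\theta_n<\infty$. Then $R$ is unbounded, so $\epsilon(\rho)>0$ for all $\rho$. We construct $F\in\mathcal F$ with two solutions. It is a chain of amplifiers, in which the $j$-th one turns a signal of size $b_{j+1}$ into a signal of size $b_j$ after a delay $d_j$.

\emph{Step 1: the delays.} Starting from a small $b_0>0$, define $b_j$ by $\omega(b_{j+1})=2b_j$. Then $\mu_j:=b_j/b_{j+1}\ge2$. Put
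\[
 d_j:=\sup_{b_{j+1}\le b\le b_j}\frac{\log(2b_j/(sb))}{R(6b)}.
\]
We claim that $\sum d_j<\infty$. Let $n$ be large, so that in particular $6r_n\in I_{n-1}$ and $12r_n\le s$, and consider the indices $j$ with $b_j\in I_n$.

For those with $b_{j+1}\ge r_n^2/2$ we have $d_j\le C\log\mu_j/R(6r_n)$, where $C$ depends only on $s$. The corresponding numbers $\log\mu_j$ add up to at most $\log(2/r_n)\le4\log(1/(6r_n))$. So these indices contribute at most $4C\theta_{n-1}$.

If $b_{j+1}<r_n^2/2$, then $\omega(b_{j+2})<\omega(r_{n+1})$, and so $b_{j+2}<r_{n+1}$. Hence there are at most two such indices. For them $\omega(b_{j+1})=2b_j>\omega(r_{n+2})$. Thus every $b\in[b_{j+1},b_j]$ satisfies $6b\in(r_{n+2},r_{n-1}]$ and $2b_j/(sb)\le1/(6b)$. It follows that $d_j\le\theta_{n-1}+\theta_n+\theta_{n+1}$, and the claim is proved.

\emph{Step 2: the mapping.} Put $t_j:=\sum_{i\ge j}(d_i+2^{-i-1})$ and $E_j:=(t_j,t_j+2^{-j})$. These intervals are disjoint, and the right endpoint of $E_{j+1}$ is $t_j-d_j$. Choose unit vectors $e_j\in H_{\nu,0}$ vanishing outside $E_j$, and choose $j_0$ with $e^{\nu t_{j_0}}\le2$. Define $F:=\partial_{0,\nu}G$ by
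\[
 G(u):=\sum_{j\ge j_0}\min\bigl\{b_j,\ \mu_j\abs{\langle e_{j+1},u\rangle_{\nu,0}}\bigr\}\,e_j.
\]
Both $0$ and $\sum_{j\ge j_0}b_je_j$ are fixed points of $G$. Since $\chi_{<0}G=0$, (A3) holds.

\emph{Step 3: continuity.} Let $v:=u-w\ne0$ and $\delta:=\abs{v}_{\nu,0}$. We have $G(u)-G(w)=\sum\Delta_je_j$ with
\[
 \abs{\Delta_j}\le\min\{b_j,\ \mu_j\abs{\chi_{E_{j+1}}v}_{\nu,0}\}.
\]
If $b_{j+1}\le\delta$, then $b_j\le\omega(\delta)/2$. As $b_j$ decays geometrically, these indices contribute at most $\omega(\delta)^2/3$ to $\sum\Delta_j^2$. For the other indices concavity gives $\mu_j\le\omega(\delta)/(2\delta)$, so they contribute at most $\omega(\delta)^2/4$. This proves (A1).

\emph{Step 4: admissibility.} Let $\rho\ge\nu$ and $v=0$ on $\R_{<a}$. Then $\Delta_j=0$ unless $t_j-d_j>a$. By \eqref{eq:weights} and the choice of $j_0$,
\begin{equation}\label{eq:two}
 \abs{\Delta_je_j}_{\rho,0}\le2e^{-\rho d_j}\min\bigl\{\mu_j\abs{\chi_{E_{j+1}}v}_{\rho,0},\ b_je^{-\rho a}\bigr\}.
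\end{equation}
Put $b_*:=\epsilon(\rho)/6$ and distinguish three kinds of indices.
\begin{itemize}
\item If $b_{j+1}>b_*$, then $R(6b_{j+1})\le\rho$, and so $2\mu_je^{-\rho d_j}\le s$. By the first bound in \eqref{eq:two} and the disjointness of the intervals, the sum of these terms has norm at most $s\abs{v}_{\rho,0}$.
\item By the second bound, the terms with $b_j\le b_*$ contribute at most $4b_*e^{-\rho a}$.
\item At most one index satisfies $b_{j+1}\le b_*<b_j$. Since $R(6b_*)\le\rho$, we have $b_je^{-\rho d_j}\le b_*$, and this term contributes at most $2b_*e^{-\rho a}$.
\end{itemize}
Hence $(\rho,s,\epsilon(\rho))$ is admissible. So $F\in\mathcal F$, and (iii) fails.
\end{proof}

\begin{rem}
The assumption $\omega(r)\ge4r$ is a normalization, since a modulus may always be enlarged. If $s_n\to1$, condition \eqref{eq:Q} is still sufficient, but we do not claim that it is necessary in general.
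\end{rem}

\section{Causality and Independence of the Weight}\label{sec:caus}

A mapping $W$ in $H_{\nu,0}$ is \emph{causal} if, for every $a\in\R$, $\chi_{<a}u=\chi_{<a}w$ implies $\chi_{<a}W(u)=\chi_{<a}W(w)$. The argument of \cite[Theorem 4.5]{KPSTW} tolerates any bounded defect.

\begin{thm}\label{thm:causal}~
\begin{enumerate}[(a)]
\item If \textup{(A2)} holds, then $G$ is causal.
\item Let $F$ and $\tilde F$ satisfy the assumptions of Theorem~\ref{thm:main}, and let $u$ and $\tilde u$ be the solutions for $f$ and $\tilde f$. If $G(w)+\partial_{0,\nu}^{-1}f$ and $\tilde G(w)+\partial_{0,\nu}^{-1}\tilde f$ agree on $\R_{<a}$ for every $w$, then $u=\tilde u$ on $\R_{<a}$. In particular, $S\partial_{0,\nu}$ is causal.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $u=w$ on $\R_{<a}$ and $b<a$. By \eqref{eq:weights} and (A2),
\[
 \abs{\chi_{<b}(G(u)-G(w))}_{\nu,0}\le e^{-(\rho-\nu)(a-b)}\bigl(s_0\abs{u-w}_{\nu,0}+\epsilon_0e^{-\nu a}\bigr).
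\]
Let $\rho\to\infty$ and then $b\to a$.

(b) Start both Picard iterations at $0$. By (a) and induction the iterates agree on $\R_{<a}$, and so do their limits.
\end{proof}

\begin{thm}
For $i\in\{1,2\}$ let $F_i$ satisfy the assumptions of Theorem~\ref{thm:main} with base weight $\nu_i$. Suppose that $G_1=G_2$ on $X:=H_{\nu_1,0}\cap H_{\nu_2,0}$ and that $f$ is the derivative of an element of $X$. Then the two solutions of \eqref{eq:ode} coincide.
\end{thm}

\begin{proof}
The two Picard iterations starting at $0$ stay in $X$ and are identical. Convergence in either space implies convergence in $L^2_{\mathrm{loc}}$.
\end{proof}

Theorem~\ref{thm:intro} now follows from Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:causal}. Its counterexample is the one constructed above for $\omega(r)=4r$.

\section{Applications}\label{sec:app}

\subsection{Integro-Differential Equations}

Let $k\ne0$ be a non-negative Borel measure on $[0,\infty)$ whose Laplace transform $\hat k(\rho):=\int e^{-\rho t}\,dk(t)$ is finite at $\rho=1$. Let $g$ be a modulus. We say that $F$ is \emph{dominated by $(k,g)$} if for all $u,w\in H_{\nu,0}$
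\[
 \abs{G(u)-G(w)}_H\le k*\bigl(\chi_{>0}\,g(\abs{u-w}_H)\bigr)\qquad\text{almost everywhere}.
\]
The standard example is $G(u)=k*\chi_{>0}\Phi(\cdot,u(\cdot))$ with $\abs{\Phi(t,x)-\Phi(t,y)}_H\le g(\abs{x-y}_H)$. Lebesgue measure then gives ordinary differential equations, and $dk=t^{\alpha-1}dt$ gives fractional ones. The normalization $g(r)\ge r$ near $0$ can always be achieved by moving a constant from $k$ to $g$.

Fix a ladder $(r_n)$ for $g$ and define
\begin{equation}\label{eq:Sigma}
 \lambda(r):=\frac{g(r)}{r},\qquad
 R(r):=\inf\{\rho\ge2;\,\lambda(r)\hat k(\rho)\le1\},\qquad
 \Sigma:=\sum_n\frac{\log(1/r_n)}{R(r_n)}.
\end{equation}
Up to the cut-off at $2$, the number $R(r)\in[2,\infty]$ is the growth rate of the linear equation $v=\lambda(r)\,k*v$. Both $\lambda$ and $R$ are non-increasing.

\begin{thm}\label{thm:conv}~
\begin{enumerate}[(i)]
\item Let $\Sigma=\infty$ and $0<c<1$. Then for all sufficiently large $\nu$ every $F$ dominated by $(ck,g)$ satisfies the assumptions of Theorem~\ref{thm:main}.
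\item Let $\Sigma<\infty$ and $c>1$. Then the scalar equation
\begin{equation}\label{eq:scalar}
 v=c\,k*g(\min\{\abs v,1\})
\end{equation}
has a non-zero, non-decreasing solution that vanishes on $\R_{\le0}$. Consequently, for every $\nu\ge2$ uniqueness fails for some $F$ dominated by $(ck,g)$.
\item Both statements remain true for $c=1$ if one of the following conditions holds:
\begin{enumerate}[(a)]
\item there is $N\in\N$ with $2g(r/2)-g(r)\ge r^N$ for small $r$;
\item there are $L>1$ and $\kappa<1$ with $\hat k(L\rho)\le\kappa\,\hat k(\rho)$ for all $\rho\ge2$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We treat $c=1$ along with the other cases. Put $L:=1$ unless we rely on (b), and $N:=1$ unless we rely on (a). We only consider levels $r$ with $g(r)\le1$.

(i) Since $\Sigma=\infty$, the function $R$ is finite, and $\lambda(r)\hat k(R(r))\le1$. For small $r$ and $\rho\ge LR(r)$ put $\alpha:=g'(r+)\le\lambda(r)$ and $s:=c\alpha\hat k(\rho)$. We claim that
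\begin{equation}\label{eq:slack1}
 s\le1-r^N.
\end{equation}
Indeed, $s\le c$ if $c<1$, and $s\le\kappa$ under (b). Under (a), concavity gives $g(r)-\alpha r\ge2g(r/2)-g(r)\ge r^Ng(r)$, so that $s\le\alpha/\lambda(r)\le1-r^N$.

Let $v:=u-w$ vanish on $\R_{<a}$. By concavity, $g(\abs v_H)\le\alpha\abs v_H+(g(r)-\alpha r)\chi_{>a}$. Convolution with $k$ has norm at most $\hat k(\rho)$ for the weight $\rho$, and $\abs{\chi_{>a}}_{\rho,0}\le e^{-\rho a}$. Moreover, $c\hat k(\rho)(g(r)-\alpha r)\le(1-s)r$. Therefore
\begin{equation}\label{eq:adm}
 (\rho,s,(1-s)r)\ \text{ is admissible whenever }\ \rho\ge\max\{\nu,LR(r)\}.
\end{equation}

Fix a small $r_*$ and let $\nu\ge LR(r_*)$. Then (A2) holds with $s_0=1-r_*^N$ and $\epsilon_0=r_*$, and (A3) is trivial. For arbitrary $v=u-w$ with $\delta:=\abs v_{\nu,0}>0$ we have $g(\abs v_H)\le g(\delta)(1+\abs v_H/\delta)$. This gives (A1) with $\omega=Cg$, where $C:=\max\{1,2\hat k(\nu)\}$.

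Since $\sum\theta_n\ge\Sigma=\infty$, Lemma~\ref{lem:ladder}(a) applies to $g$ and yields $(q_j)$ with $M=N+2$. Put $p_j:=q_j^{1/3}$. Let $(\rho_j,s_j,\epsilon_j)$ be the triple \eqref{eq:adm} for $r=q_j$ and
\[
 \rho_j:=\max\{\nu,LR(q_j)\}\le(\nu+L)R(q_j).
\]
For large $j$ we have $\epsilon_j\le(1-s_j)p_j^2$ and, by \eqref{eq:slack1},
\[
 \omega(p_{j+1})\le Cq_j^{N+2}\le q_j^{N+1}\le(1-s_j)p_j^2.
\]
As $\sum\theta(q_j)=\infty$, condition \eqref{eq:Q} follows.

(ii) It suffices to find a non-zero, non-decreasing $w:\R\to[0,1]$ that vanishes on $\R_{\le0}$ and satisfies $w\le c\,k*g(w)$. Indeed, the iterates of the right-hand side of \eqref{eq:scalar} starting at $w$ then increase. They are bounded by $cg(1)k([0,t])\le cg(1)\hat k(1)e^t$, so they converge to a solution $v\ge w$ with $\abs v_{\nu,0}<\infty$ for $\nu\ge2$. For a unit vector $e\in H$, the mapping $G(u):=c\,(k*\chi_{>0}g(\min\{\abs u_H,1\}))\,e$ then has the fixed points $0$ and $ve$. It is dominated by $(ck,g)$ because $g$ is subadditive.

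If $R(r)=\infty$ for some $r\in(0,1)$, then $\lambda(r)k(\{0\})\ge1$, and we can take $w=r\chi_{>0}$. So let $R$ be finite. Since $\Sigma<\infty$, we have $R(r_n)\to\infty$, and hence $\lambda(r_n)\hat k(R(r_n))=1$ for large $n$. Put $\rho_n:=R(r_n)/L$. For large $n$,
\[
 c\lambda(r_n/2)\hat k(\rho_n)\ge1+r_n^N.
\]
Indeed, the left-hand side is at least $c$ if $c>1$, at least $2g(r_n/2)/g(r_n)$ under (a), and at least $1/\kappa$ under (b).

Define $\ell_n>0$ by $\rho_n\ell_n=2(N+2)\log(1/r_n)$. Then $\sum\ell_n<\infty$. For $\rho_n\ge2$,
\[
 \int_{(\ell_n,\infty)}e^{-\rho_n\sigma}\,dk(\sigma)\le\hat k(1)e^{-\rho_n\ell_n/2}=\hat k(1)r_n^{N+2}.
\]
Since $\lambda(r_n/2)\le2/r_n$, there is $n_0$ such that $r_{n_0}\le1/2$ and
\begin{equation}\label{eq:trunc}
 c\lambda(r_n/2)\int_{[0,\ell_n]}e^{-\rho_n\sigma}\,dk(\sigma)\ge1\qquad(n\ge n_0).
\end{equation}
Put $a_n:=3\sum_{i\ge n}\ell_i$ and $w:=\sup_{n\ge n_0}w_n$, where
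\[
 w_n(t):=\begin{cases}
 \frac{r_n}{2}\min\{1,e^{\rho_n(t-a_n)}\},&t\ge a_n-2\ell_n,\\
 0,&t<a_n-2\ell_n.
 \end{cases}
\]
We check that $w_n(t)\le c\,(k*g(w))(t)$ for all $n\ge n_0$ and $t\ge a_n-2\ell_n$.

Let $t\ge a_n-\ell_n$. For $\sigma\in[0,\ell_n]$ we have
\[
 g(w(t-\sigma))\ge\lambda(r_n/2)\,w_n(t-\sigma)\ge\lambda(r_n/2)\,e^{-\rho_n\sigma}w_n(t),
\]
and \eqref{eq:trunc} gives the inequality.

Let $a_n-2\ell_n\le t<a_n-\ell_n$. For $\sigma\in[0,\ell_n]$ we have $t-\sigma\ge a_{n+1}$, so $g(w(t-\sigma))\ge g(r_{n+1}/2)\ge r_n^2/2$. By \eqref{eq:trunc}, $c\,k([0,\ell_n])\ge r_n/2$. Hence
\[
 c\,(k*g(w))(t)\ge\frac{r_n^3}{4}\ge\frac{r_n}{2}e^{-\rho_n\ell_n}\ge w_n(t).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:conv}~
\begin{enumerate}[(a)]
\item If $g$ is H\"older continuous at $0$, then by Lemma~\ref{lem:ladder}(b) the condition $\Sigma=\infty$ is equivalent to
\[
 \int_0^{r_0}\frac{dr}{rR(r)}=\infty.
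\]
For $dk=t^{\alpha-1}dt$, condition (b) of the theorem holds and $R(r)$ is comparable to $\lambda(r)^{1/\alpha}$. We recover the conditions of Osgood ($\alpha=1$) and Gripenberg.
\item For $c=1$ some additional condition is needed. Let $k=(\delta_0+\delta_1)/2$, and let $g(r)=2(r-e^{-1/r})$ on $(0,1/2]$, extended by a constant for $r>1/2$. Then $R(r)\sim1/r$, so $\Sigma<\infty$. But $g(r)<2r$ for all $r>0$. Therefore a solution of \eqref{eq:scalar} with $c=1$ that vanishes on $\R_{\le0}$ vanishes successively on $(0,1]$, $(1,2]$, and so on.
\end{enumerate}
\end{rem}

\subsection{Age-Dependent Branching Processes}

In a Bellman--Harris process a particle lives for a random time with law $k$ on $[0,\infty)$ and is then replaced by $Z\in\{0,1,2,\dots\}$ new particles. All lifetimes and offspring numbers are independent. We start with one particle at time $0$ and let $M_n$ be the first birth time in generation $n$, with $M_n=\infty$ if that generation is empty. As in \cite{ADGO}, \emph{explosion} is the event $\sup_nM_n<\infty$.

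\begin{cor}\label{cor:BH}
Let $k$ be any probability measure on $[0,\infty)$ and let $1<\mathbb EZ\le\infty$. Put $g(r):=1-\mathbb E(1-r)^Z$ for $r\in[0,1]$, and define $\Sigma$ by \eqref{eq:Sigma}. Then explosion has positive probability if and only if $\Sigma<\infty$.
\end{cor}

\begin{proof}
Extended by $g(1)$ for $r>1$, the function $g$ is a modulus, because $g'(0+)=\mathbb EZ>1$. Choose $z\ge2$ with $\mathbb P(Z=z)>0$. All the functions $r\mapsto1-(1-r)^j$ are concave, so the mean value theorem for second differences gives
\[
 2g(r/2)-g(r)\ge\mathbb P(Z=z)\,z(z-1)(1-r)^{z-2}r^2/4.
\]
Thus condition (a) of Theorem~\ref{thm:conv} holds with $N=3$.

The functions $v_n(t):=\mathbb P(M_n\le t)$ satisfy $v_0=\chi_{[0,\infty)}$ and $v_{n+1}=k*g(v_n)$. They decrease to $v_\infty(t)=\mathbb P(\sup_nM_n\le t)$. By monotonicity, $v_\infty$ is the largest solution of $v=k*g(v)$ with $0\le v\le v_0$.

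If $\Sigma=\infty$, then Theorems~\ref{thm:conv} and \ref{thm:main} give $v_\infty=0$ almost everywhere, and hence everywhere since $v_\infty$ is non-decreasing. If $\Sigma<\infty$, the non-zero solution from Theorem~\ref{thm:conv} is bounded by $g(1)\le1$ and is therefore a lower bound for $v_\infty$.
\end{proof}

\subsection{Neutral Differential Equations}

The estimate \eqref{eq:new} is stable under sums, so terms with different kernels and different moduli can be combined. In the following example neither nonlinearity is Lipschitz continuous, and the neutral delays are not bounded away from zero.

\begin{example}
Let $\beta\in(0,1)$, $\gamma>0$ and $h_j:=(\log j)^{-\gamma}$. Consider
\begin{equation}\label{eq:neutral}
 \dot x(t)=\Psi(x(t))+\sum_{j\ge2}2^{-j}\Phi(\dot x(t-h_j))\quad(t>0),\qquad x(t)=x_0\quad(t\le0).
\end{equation}
Here $\Phi,\Psi:H\to H$ have the moduli of continuity $r^\beta$ and $r(1+\log^+(1/r))$, respectively. We claim that \emph{for large $\nu$ problem \eqref{eq:neutral} has a unique solution with $\dot x\in H_{\nu,0}$, for all such $\Phi$, $\Psi$ and $x_0$, if and only if $\gamma\le1$.}

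Put $k:=\sum_{j\ge2}2^{-j}\delta_{h_j}$. Splitting the series for $\hat k(\rho)$ at $j=\rho$ gives an upper bound, and the term $j=\lceil\sqrt\rho\,\rceil$ gives a lower bound. They show that $\log(1/\hat k(\rho))$ is comparable to $\rho(\log\rho)^{-\gamma}$ for large $\rho$.

For $v=\dot x$ the problem is the fixed point equation for
\[
 G(v):=\chi_{>0}\bigl(\Psi(x_0+\partial_{0,\nu}^{-1}\chi_{>0}v)+k*\Phi(\chi_{>0}v)\bigr).
\]
Let $\nu\ge4$. Condition (A3) is trivial, and H\"older's inequality gives (A1) with $\omega(r)=C(r+r^\beta)$. We estimate $\Psi$ by \eqref{eq:loglip} with $\mu=\rho/4$. We estimate $\Phi$ by $r^\beta\le\mu r+\mu^{-\beta/(1-\beta)}$ with $\mu=1/(4\hat k(\rho))$. This shows that $(\rho,1/2,\epsilon(\rho))$ is admissible for
\[
 \epsilon(\rho):=e^{-\rho/4}+\bigl(4\hat k(\rho)\bigr)^{1/(1-\beta)}.
\]
For $\gamma\le1$ condition \eqref{eq:logint} holds, and Theorem~\ref{thm:intro} applies.

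For $\gamma>1$ take $\Psi=0$ and $\Phi(x)=\min\{\abs x_H,1\}^\beta e$ with a unit vector $e$. The modulus $g(r)=r^\beta$ satisfies condition (a) of Theorem~\ref{thm:conv}, and $R(r)=\inf\{\rho\ge2;\,\hat k(\rho)^{1/(1-\beta)}\le r\}$. By Remark~\ref{rem:conv}(a) and \eqref{eq:tonelli} we have $\Sigma<\infty$. So \eqref{eq:neutral} has a non-constant solution besides $x\equiv x_0$.
\end{example}

\end{document}
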